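\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\VCcof}{VCcof}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Col}{Col}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Cofinal families without a finite bound on VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

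\begin{document}

\begin{abstract}
Ben-Neria, Kaplan and Peterzil asked for the least VC-dimension of a cofinal family $\Ff\subseteq[\kappa]^{<\theta}$. Their results in ZFC leave two ranges: $\theta=\omega$ and $\kappa=\aleph_n$ with $n\geq2$, and $\theta$ singular and $\kappa=\theta^{+n}$ with $n\geq1$. We show that, relative to large cardinals, the answer can be $\infty$ throughout both ranges at once. As the answer is $n+1$ in $L$, this determines exactly which cases ZFC decides. In particular, after a weakly compact cardinal is collapsed to $\aleph_2$, every cofinal family of finite subsets of $\aleph_2$ has infinite VC-dimension. We also show that the failure of the value $n+1$ at $\aleph_n$ is equiconsistent with a Mahlo cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\leq\theta\leq\kappa$ be infinite cardinals. A family $\Ff\subseteq[\kappa]^{<\theta}$ is \emph{$\lambda$-cofinal} if each subset of $\kappa$ of size less than $\lambda$ has a superset in $\Ff$. Following Ben-Neria, Kaplan and Peterzil \cite{BKP}, write $\VCcof(\lambda,\theta,\kappa)\in\omega\cup\{\infty\}$ for the least VC-dimension of such a family. The study of this function began with work of Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} on externally definable sets in NIP theories. The following is known in ZFC.

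\begin{fct}[{\cite[Section 3]{BBKS}, \cite[Examples 2.7 and Theorem 6.1]{BKP}}]\label{known}
${}$
\begin{enumerate}
\item\label{known:lower} $\VCcof(\lambda,\theta,\theta^{+n})\geq n+1$ for all $n<\omega$.
\item\label{known:inf} If $\kappa\geq\theta^{+\omega}$ or $\lambda>\cof(\theta)$, then $\VCcof(\lambda,\theta,\kappa)=\infty$.
\item If $\lambda\leq\cof(\theta)$, then equality holds in (\ref{known:lower}) when $n=0$, when $\theta$ is regular and uncountable, and when $\theta=\omega$ and $n=1$.
\end{enumerate}
\end{fct}

Call the remaining triples \emph{critical}. They are
\begin{itemize}
\item $(\omega,\omega,\omega_n)$ with $2\leq n<\omega$, and
\item $(\lambda,\theta,\theta^{+n})$ with $\theta$ singular, $\lambda\leq\cof(\theta)$ and $1\leq n<\omega$.
\end{itemize}
The main theorem of \cite{BKP} shows that the value $n+1$ is consistent for each triple of the first kind and, using Prikry forcing, for some of the second kind. Questions 4.8 and 6.2 there ask whether the value can be larger. One can ask for less.

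\begin{que}\label{mainq}
Is there a critical triple for which ZFC proves that $\VCcof$ is finite?
\end{que}

The closest earlier work concerns a problem of Ditor \cite{Ditor}. A join-semilattice has \emph{breadth} at most $m$ if among any $m+1$ of its elements, one lies below the join of the others. Its ideals then form a family of VC-dimension at most $m$. A lattice is \emph{lower finite} if its principal ideals are finite. After Wehrung \cite{Wehrung} obtained, consistently, a lower finite lattice of breadth $3$ and size $\aleph_2$, Notaro proved the following.

\begin{fct}[\cite{NotSq}]\label{squares}
If $V=L$, then for every infinite $\theta$ and $n<\omega$ there is a join-semilattice of breadth $n+1$ and size $\theta^{+n}$ whose principal ideals have size less than $\theta$. If $\square_{\omega_k}$ holds for $0<k<n$, then there is a lower finite lattice of breadth $n+1$ and size $\aleph_n$.
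\end{fct}

\begin{fct}[\cite{NotDitor}]\label{notaro}
After a Mahlo cardinal is L\'evy collapsed to $\omega_2$, there is no lower finite lattice of breadth $n+1$ and size $\aleph_n$ for any $n\geq2$.
\end{fct}

Fact~\ref{notaro} rules out families of finite sets which are closed under intersections and have the smallest conceivable dimension. We remove both restrictions, treat singular $\theta$ as well, and answer Question~\ref{mainq} negatively for all triples in a single model.

\begin{thm}[Theorem~\ref{global}]\label{A}
Relative to a proper class of supercompact cardinals, it is consistent that $\VCcof(\lambda,\theta,\kappa)=\infty$ for every critical triple.
\end{thm}

Individual cases need much less, and some follow outright from a large cardinal.

\begin{thm}[Corollaries~\ref{wc} and~\ref{compact}]\label{B}
${}$
\begin{enumerate}
\item If $\delta$ is weakly compact, then $\Col(\omega_1,{<}\delta)$ forces $\VCcof(\omega,\omega,\omega_2)=\infty$.
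\item If $\delta$ is strongly compact and $\cof(\theta)<\delta<\theta$, then $\VCcof(\omega,\theta,\theta^+)=\infty$.
\end{enumerate}
\end{thm}

Finally, either one of the two restrictions in Fact~\ref{notaro} can be removed without increasing the large cardinal.

\begin{thm}[Corollary~\ref{equi}]\label{C}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a Mahlo cardinal.
\item $\VCcof(\omega,\omega,\omega_n)>n+1$ for some $n$ (or for all $n\geq2$).
\item Every $\omega$-cofinal $\Ff\subseteq[\omega_2]^{<\omega}$ which is closed under intersections has infinite VC-dimension.
\end{enumerate}
\end{thm}

\begin{rem}
It is asserted in \cite[Lemma 0.7]{LS} (see also \cite{BKL}) that, in ZFC, $\aleph_n$ carries a locally finite closure operator with no independent set of size $n+2$. For $n\geq2$ this conflicts with Fact~\ref{notaro}, and with our results. The recursion in \cite{LS} essentially builds an arbitrary ordering system in the sense of \cite{BKP}, and local finiteness is not verified there.
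\end{rem}

\subsection*{A word on the proofs}
Call a family on $\kappa$ \emph{thin} if none of its pointwise limits has size $\kappa$. We prove, by induction on the dimension, that a family of finite VC-dimension which is a union of few thin families is thin. A counting argument reduces this to families whose only limit of size $\kappa$ is the whole set (Section~\ref{sec:isolate}). The induction hypothesis is then used twice. It shows that a member containing enough of one fixed set $A$ must contain much else. It also shows that a generic point can force a member to contain arbitrarily much of $A$. The two effects feed each other, which gives a contradiction (Section~\ref{sec:unions}).

Lowering the dimension by fixing a point is the idea behind the lower bounds in \cite{Ditor,BBKS}, and goes back to Kuratowski's free set theorem. Using the L\'evy collapse against the traces of cones on a countable set is due to Notaro \cite{NotDitor}. In his setting these traces are chains, which need not be so in ours. The treatment of uncountable cofinalities is in the spirit of the branch lemmas for narrow systems \cite{MS,LH1}, and the class iteration is a variant of one in \cite{LH1}.

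\section{Preliminaries and thin families}

\subsection{VC-classes and closures}
Let $X$ be an infinite set and $\Ff\subseteq\Pp(X)$. For $A\subseteq X$ and $x\in X$ write
\[
\Ff\res A=\{F\cap A:F\in\Ff\},\qquad \Ff[A]=\{F\in\Ff:A\subseteq F\},\qquad \Ff[x]=\Ff[\{x\}].
\]
A finite set $s$ is \emph{shattered} by $\Ff$ if $\Ff\res s=\Pp(s)$. The supremum of the sizes of such sets is $\VC(\Ff)$, with $\VC(\emptyset)=-1$, and $\Ff$ is a \emph{VC-class} if $\VC(\Ff)<\infty$. By the Sauer--Shelah lemma (see \cite[Chapter 6]{Simon}), if $\Ff$ is a VC-class then $|\Ff\res s|$ is bounded by a polynomial in $|s|$. From now on \emph{cofinal} means $\omega$-cofinal. Taking traces shows that $\VCcof(\lambda,\theta,\kappa)$ is nondecreasing in $\kappa$, and it is clearly nondecreasing in $\lambda$.

We identify $\Pp(X)$ with the compact space $2^X$. The topological closure $\overline\Ff$ has the same traces on finite sets as $\Ff$, hence the same VC-dimension. The family $\Ff$ is cofinal if and only if $X\in\overline\Ff$. By compactness, $\overline{\Ff\res A}=\overline\Ff\res A$.

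\begin{defn}\label{def:cl}
Let $\Ff$ be cofinal. For $Z\subseteq X$ put $\cl(Z)=\bigcap\overline\Ff[Z]$. Say that $A$ \emph{dominates} $N$ if $N\subseteq\cl(A\cup y)$ for some finite $y\subseteq X$.
\end{defn}

This is a closure operator. For finite $z$ we have $\cl(z)=\bigcap\Ff[z]$, and by compactness $\cl(Z)=\bigcup\{\cl(z):z\in[Z]^{<\omega}\}$.

\begin{rem}\label{shatter}
If $s$ is shattered both by $\Ff[x]$ and by $\Ff\setminus\Ff[x]$, then $x\notin s$ and $\Ff$ shatters $s\cup\{x\}$.
\end{rem}

\subsection{Thin families}

\begin{defn}
A subset of $X$ is \emph{large} if it has size $|X|$, and \emph{small} otherwise. A family $\Ff\subseteq\Pp(X)$ is \emph{thin} if all members of $\overline\Ff$ are small.
\end{defn}

A finite union of thin families is thin, and a cofinal family is not thin.

\begin{lem}\label{levels}
Let $\theta\leq|X|$ be $\omega$ or singular. Every VC-class $\Ff\subseteq[X]^{<\theta}$ is a union of $\cof(\theta)$ thin families.
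\end{lem}

\begin{proof}
It suffices to show that $\Gg=\Ff\cap[X]^{<\chi}$ is thin for each cardinal $\chi<\theta$. If $\chi$ is finite, then $[X]^{<\chi}$ is closed. Suppose $\chi$ is infinite and $Y\in\overline\Gg$ is large. Then $\Gg\res Y\subseteq[Y]^{<\chi}$ is a cofinal VC-class on $Y$, and $|Y|\geq\theta\geq\chi^{+\omega}$. This contradicts Fact~\ref{known}(\ref{known:inf}).
\end{proof}

For an ultrafilter $U$ on $X$, let
\[
\Ff^U=\big\{F\subseteq X:\ \{x:F\cap s\in\Ff[x]\res s\}\in U\text{ for all finite }s\subseteq X\big\}.
\]
This operation is monotone in $\Ff$, and $\Ff^U\subseteq\overline\Ff$. Recall that $U$ is \emph{uniform} if all its members are large.

\begin{lem}\label{drop}
Suppose $\VC(\Ff)\leq d$, where $0\leq d<\omega$.
\begin{enumerate}
\item\label{drop:A} If $A$ is not covered by finitely many members of $\Ff$, then $\VC(\overline\Ff[A])<d$.
\item\label{drop:U} If $U$ is uniform and all members of $\Ff$ are small, then $\VC(\Ff^U)<d$.
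\item\label{drop:lim} If $a\subseteq X$ and $\{x:\Ff[a\cup\{x\}]\neq\emptyset\}\in U$, then $\Ff^U[a]\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be shattered by $\overline\Ff[A]$ in (\ref{drop:A}), or by $\Ff^U$ in (\ref{drop:U}). Then $s$ is shattered by a finite $\Gg\subseteq\Ff$. It is also shattered by $\Ff[x]$ for all $x\in A$, or for $U$-almost all $x$, respectively. In both cases there is such an $x$ outside $\bigcup\Gg$. So $|s|<d$ by Remark~\ref{shatter}.

For (\ref{drop:lim}), choose $F_x\in\Ff[a\cup\{x\}]$ for $U$-almost all $x$. The $U$-limit of the sets $F_x$ belongs to $\Ff^U[a]$.
\end{proof}

\begin{cor}\label{product}
If $\Ff$ is thin, $\VC(\Ff)<\ell<\omega$ and $T_1,\dots,T_\ell$ are large, then there are $t_j\in T_j$ such that $\Ff[\{t_1,\dots,t_\ell\}]=\emptyset$.
\end{cor}

\begin{proof}
By induction on $\ell$. If $\ell=0$ then $\Ff$ is empty. Otherwise take a uniform $U$ containing $T_\ell$. The family $\Ff^U$ is thin and $\VC(\Ff^U)<\ell-1$. The induction hypothesis for $\Ff^U$ gives $t_1,\dots,t_{\ell-1}$, and Lemma~\ref{drop}(\ref{drop:lim}) then gives $t_\ell$.
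\end{proof}

\begin{cor}\label{descent}
Let $\Ff=\bigcup_{i<\mu}\Ff_i$ be a VC-class, with each $\Ff_i$ thin, and let $U$ be a uniform ultrafilter. Suppose that for every finite $a\subseteq X$ there is $i<\mu$ such that $\{x:\Ff_i[a\cup\{x\}]\neq\emptyset\}\in U$. Then some cofinal union of $\mu$ thin families has VC-dimension less than $\VC(\Ff)$.
\end{cor}

\begin{proof}
Take $\bigcup_{i<\mu}\Ff_i^U\subseteq\Ff^U$ and apply Lemma~\ref{drop}(\ref{drop:U},\ref{drop:lim}).
\end{proof}

This already settles many singular cases.

\begin{cor}\label{compact}
If $\delta$ is strongly compact and $\cof(\theta)<\delta<\theta$, then $\VCcof(\omega,\theta,\theta^+)=\infty$.
\end{cor}

\begin{proof}
Otherwise, by Lemma~\ref{levels}, some cofinal VC-class on $\theta^+$ is a union of $\cof(\theta)$ thin families. Take one of least dimension. There is a uniform $\delta$-complete ultrafilter on $\theta^+$, and by completeness it satisfies the hypothesis of Corollary~\ref{descent}. This contradicts minimality.
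\end{proof}

\section{Isolating a large set}\label{sec:isolate}

For a general VC-class, $\cl$ may carry no information. For instance, if we replace $\Ff$ by $\{F\setminus\{z\}:F\in\Ff,\ z\in X\}$, then $\cl(Z)=Z$ for all $Z$. The next proposition removes this difficulty. It is a relative of the maximal alternation arguments used in NIP theories (see \cite{Simon}).

\begin{prop}\label{isolate}
Let $\Kk\subseteq\Pp(X)$ be a VC-class with a large member. Then there are a clopen $O\subseteq\Pp(X)$ and a large $Y\subseteq X$ such that $(\Kk\cap O)\res Y$ has exactly one large member, namely $Y$.
\end{prop}

\begin{proof}
Call $(O,Y)$ a \emph{good pair} if $O$ is clopen, $Y$ is large and some member of $\Kk\cap O$ contains $Y$. Good pairs exist, and we order them by inclusion in both coordinates. We claim that no good pair $(O,Y)$ has the following property.
\begin{itemize}
\item[$(*)$] Whenever $m\geq1$ and $(O_1,Z),\dots,(O_m,Z)$ are good pairs below $(O,Y)$, there are $b\in Z$ and a large $Z'\subseteq Z\setminus\{b\}$ such that $(O_i\setminus O_i[b],Z')$ is good for at least $m/2$ values of $i$.
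\end{itemize}
Indeed, $(O_i[b],Z')$ is good for every $i$. So $n$ applications of $(*)$ produce a set $s$ of size $n$, a large $Z\subseteq Y\setminus s$, and at least $(3/2)^n$ subsets $u\subseteq s$ such that $(\{F\in O:F\cap s=u\},Z)$ is good. Then $|\Kk\res s|\geq(3/2)^n$, which for large $n$ contradicts the Sauer--Shelah lemma.

Say that $F$ \emph{splits} $Z$ if $Z\cap F$ and $Z\setminus F$ are both large. We first find a good pair $(O,Y)$ such that no member of $\Kk\cap O$ splits $Y$. Suppose there is none. We verify $(*)$ for an arbitrary good pair. Given $(O_1,Z),\dots,(O_m,Z)$, put $Z^0_0=Z^1_0=Z$. For $i=1,\dots,m$, choose $F_i\in\Kk\cap O_i$ which splits $Z^0_{i-1}$. Let $Z^1_i$ be one of $Z^1_{i-1}\cap F_i$ and $Z^1_{i-1}\setminus F_i$, chosen to be large, and let $Z^0_i$ be the part of $Z^0_{i-1}$ on the opposite side of $F_i$. In the end, each $F_i$ contains one of the large sets $Z^0_m,Z^1_m$ and is disjoint from the other. For some $\varepsilon<2$, at least half of the $F_i$ contain $Z^\varepsilon_m$. Then $Z'=Z_m^\varepsilon$ and any $b\in Z_m^{1-\varepsilon}$ are as in $(*)$, a contradiction.

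Fix such a pair $(O,Y)$, and suppose that the proposition fails. We verify $(*)$ for $(O,Y)$. Given $(O_1,Z),\dots,(O_m,Z)$ below it, let
\[
S_i=Z\cap\bigcap\{F\in\Kk\cap O_i:F\cap Z\text{ is large}\}.
\]
If $S_i$ were large, then $O_i$ and $S_i$ would satisfy the proposition. Hence each $S_i$ is small, and there is $b\in Z\setminus\bigcup_iS_i$. Choose $F_i\in\Kk\cap O_i$ such that $b\notin F_i$ and $F_i\cap Z$ is large. As $F_i$ does not split $Y$, the set $Z\setminus F_i$ is small. So $Z'=Z\cap\bigcap_iF_i$ is large, and $b,Z'$ are as in $(*)$. This is again a contradiction.
\end{proof}

\section{Unions of thin families}\label{sec:unions}

We now replace the complete ultrafilter of Corollary~\ref{compact} by a generic object. A forcing is \emph{$\nu$-closed} if every sequence of fewer than $\nu$ successively stronger conditions has a common extension.

\begin{defn}
For infinite cardinals $\mu<\kappa$, the \emph{generic limit property} $\GL(\mu,\kappa)$ is the following statement. For every sequence $\langle f_x:x<\kappa\rangle$ of functions from $\kappa$ to $\mu$, there are a $\mu^+$-closed forcing and a name $\dot f$ for a function from $\kappa$ to $\mu$ such that, if $|t|\leq\mu$ and some condition forces $t\subseteq\dot f$, then $t\subseteq f_x$ for $\kappa$ many $x$.
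\end{defn}

By closure, every condition has an extension which decides $\dot f$ on any given set of size at most $\mu$.

\begin{nota}\label{nota:unb}
A name $\dot f$ for a function from $I$ to $\mu$ is \emph{somewhere bounded} if some condition forces $\dot f\leq g$ pointwise, for some $g:I\to\mu$ in the ground model. When this fails, we fix for every condition $q$ an element $a_q\in I$ and extensions $q(i)$ of $q$, for $i<\mu$, such that
\[
q(i)\Vdash\dot f(a_q)>i.
\]
\end{nota}

Suppose that $\Ff$ is cofinal and that no member of $\Ff$ contains $A=\{\alpha_i:i<\omega\}$. For finite $a\subseteq X$ put
\[
h_A(a)=\min\{i:\alpha_i\notin\cl(a)\}.
\]
Note that $a\subseteq\cl(a')$ implies $h_A(a)\leq h_A(a')$. The next lemma will be used again in Section~\ref{sec:mahlo}.

\begin{lem}\label{two}
Let $\Ff$ and $A$ be as above, and suppose that $A$ dominates every countable subset of $B\subseteq X$. Let $\dot f$ be a name, in an $\omega_1$-closed forcing, for a function from $[B]^{<\omega}$ to $\omega$. Assume that for every condition $p$ and every countable $J\subseteq[B]^{<\omega}$ there are a finite $x\subseteq X$ and an extension of $p$ forcing
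\[
\dot f(a)\leq h_A(a\cup x)\quad\text{for all }a\in J.
\]
Then $\dot f$ is somewhere bounded.
\end{lem}

\begin{proof}
Suppose not, and use Notation~\ref{nota:unb}. Let $Q$ be a nonempty countable set of conditions closed under the maps $q\mapsto q(i)$. Since $A$ dominates $\bigcup_{q\in Q}a_q$, there are a finite $y\subseteq X$ and $e:Q\to\omega$ such that
\begin{equation}\label{eq:dom}
a_q\subseteq\cl(y\cup\{\alpha_0,\dots,\alpha_{e(q)}\})\quad\text{for all }q\in Q.
\end{equation}
We build two interleaved chains in $Q$. Start with any $q_0=q_1\in Q$, and put
\[
i_k=\max\{k,e(q_{k+1})\},\qquad q_{k+2}=q_k(i_k).
\]
Let $p_0$ extend all $q_k$ with $k$ even, and let $p_1$ extend all $q_k$ with $k$ odd. Applying the assumption to $p_0$ and to $p_1$, with $J=\{a_q:q\in Q\}$, we get finite sets $x_0,x_1$ such that
\begin{equation}\label{eq:jump}
h_A(a_{q_k}\cup x_0\cup x_1)>i_k\quad\text{for all }k<\omega.
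\end{equation}
Take $F\in\Ff$ containing $y\cup x_0\cup x_1\cup a_{q_0}$. If $a_{q_k}\subseteq F$, then $\alpha_0,\dots,\alpha_{i_k}\in F$ by \eqref{eq:jump}, and so $a_{q_{k+1}}\subseteq F$ by \eqref{eq:dom}. By induction this applies to every $k$. As $i_k\geq k$, we get $A\subseteq F$, a contradiction.
\end{proof}

\begin{thm}\label{additive}
Let $\chi$ be $\omega_1$ or an uncountable strong limit cardinal, and let $\kappa\geq\chi$. Suppose that $\GL(\mu,\kappa)$ holds for every infinite regular $\mu<\chi$. Then every VC-class on a set of size $\kappa$ which is a union of fewer than $\chi$ thin families is thin.
\end{thm}

\begin{proof}
Suppose not. Choose a counterexample $\Ff=\bigcup_{i<\mu}\Ff_i$ on a set $X$, with $\mu<\chi$ and each $\Ff_i$ thin, minimizing first $d=\VC(\Ff)$ and then $\mu$. Any union of fewer than $\mu$ of the $\Ff_i$ is thin. Hence $\mu$ is infinite and regular, and we may assume that the $\Ff_i$ are increasing.

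Apply Proposition~\ref{isolate} to $\overline\Ff$. The closure of $(\Ff\cap O)\res Y$ is $(\overline\Ff\cap O)\res Y$, and each $(\Ff_i\cap O)\res Y$ is thin. Passing to these families, we may assume that $X$ is the unique large member of $\overline\Ff$. Thus $\Ff$ is cofinal, and
\begin{equation}\label{eq:omit}
\{F\in\overline\Ff:b\notin F\}\text{ is thin for every }b\in X.
\end{equation}

\smallskip
\noindent\emph{Claim.} There is $A\subseteq X$ of size at most $\mu$ which is not covered by finitely many members of $\Ff$, and which dominates every set of size less than $\chi$.
\smallskip

For $i<\mu$ and $m<\omega$, the unions of $m$ members of $\overline{\Ff_i}$ form a compact set which does not have $X$ as an element. So some finite set $a_{i,m}$ is contained in no such union. The set $A=\bigcup_{i,m}a_{i,m}$ is not covered by finitely many members of $\Ff$, and so $\VC(\overline\Ff[A])<d$ by Lemma~\ref{drop}(\ref{drop:A}). Now let $|N|<\chi$. By \eqref{eq:omit}, the family $\Gg=\{F\in\overline\Ff[A]:N\not\subseteq F\}$ is a union of $|N|$ thin families. By the minimality of $d$ it is thin, so $\Gg[y]=\emptyset$ for some finite $y$. This says that $N\subseteq\cl(A\cup y)$, and proves the claim.

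\smallskip
If $\mu=\omega$, enumerate $A=\{\alpha_i:i<\omega\}$ and redefine
\[
\Ff_i=\{F\in\Ff:\{\alpha_0,\dots,\alpha_i\}\not\subseteq F\}.
\]
These families still increase to $\Ff$, and they are thin by \eqref{eq:omit}. Whatever $\mu$ is, define for $a\in[X]^{<\omega}$ and $x\in X$
\[
h(a)=\min\{i<\mu:\Ff_i[a]\neq\emptyset\},\qquad f_x(a)=h(a\cup\{x\}).
\]
Both $X$ and $[X]^{<\omega}$ have size $\kappa$. So $\GL(\mu,\kappa)$ applies to $\langle f_x:x\in X\rangle$, and gives a $\mu^+$-closed forcing and a name $\dot f$ for a function from $[X]^{<\omega}$ to $\mu$.

This name is not somewhere bounded. Indeed, if a condition forces $\dot f\leq g$, then any finitely many of the sets $\{x:f_x(a)\leq g(a)\}$ have large intersection. Some uniform ultrafilter then contains all these sets, and Corollary~\ref{descent} contradicts the minimality of $d$.

If $\mu=\omega$, then $h=h_A$, and we have contradicted Lemma~\ref{two} with $B=X$.

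So $\mu>\omega$, and hence $\chi$ is a strong limit and $2^\mu<\chi$. Use Notation~\ref{nota:unb}. Let $Q$ be a nonempty set of at most $2^\mu$ conditions which is closed under the maps $q\mapsto q(i)$ and is itself $\mu^+$-closed. By the claim, there are a finite $y\subseteq X$ and finite sets $s_q\subseteq A$ such that
\[
a_q\subseteq\cl(s_q\cup y)\quad\text{for all }q\in Q.
\]
There are at most $\mu$ possible values of $s_q$, and any $\mu$ dense open subsets of $Q$ have a common element. So for some $s$, the set $\{q\in Q:s_q=s\}$ is dense among the extensions in $Q$ of some $q^*\in Q$. Recursively choose extensions $q_i\in Q$ of $q^*$, for $i<\mu$, such that $s_{q_i}=s$ and $q_j$ extends $q_i(i)$ whenever $i<j$. Some common extension of the $q_i$ decides all the values $\dot f(a_{q_i})$. Hence there is $x\in X$ such that
\[
h(a_{q_i}\cup\{x\})>i\quad\text{for all }i<\mu.
\]
A member of $\Ff$ containing $s\cup y\cup\{x\}$ contains every $a_{q_i}$, and therefore belongs to no $\Ff_i$. This is a contradiction.
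\end{proof}

Together with Lemma~\ref{levels}, this gives:

\begin{cor}\label{fromGL}
${}$
\begin{enumerate}
\item\label{fromGL:ctble} If $\cof(\theta)=\omega$, $\theta<\kappa$ and $\GL(\omega,\kappa)$ holds, then $\VCcof(\omega,\theta,\kappa)=\infty$.
\item\label{fromGL:sing} If $\theta$ is a singular strong limit cardinal and $\GL(\mu,\theta^+)$ holds for all infinite regular $\mu<\theta$, then $\VCcof(\omega,\theta,\theta^+)=\infty$.
\end{enumerate}
\end{cor}

\section{L\'evy collapses and singular cardinals}

The generic limit property comes from the usual lifting arguments, for which we refer to \cite{Cummings}.

\begin{lem}\label{getGL}
Let $\mu<\nu<\delta$ be infinite cardinals with $\nu$ regular, and let $G\subseteq\Col(\nu,{<}\delta)$ be generic.
\begin{enumerate}
\item\label{getGL:wc} If $\delta$ is weakly compact, then $\GL(\mu,\delta)$ holds in $V[G]$.
\item\label{getGL:sc} If $\delta$ is supercompact and $H$ is generic over $V[G]$ for a $\delta$-directed closed forcing $\mathbb Q$, then in $V[G][H]$, $\GL(\mu,\kappa)$ holds for all regular $\kappa\geq\delta$.
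\end{enumerate}
\end{lem}

\begin{proof}
Let $\vec f=\langle f_x:x<\kappa\rangle$ be given, where $\kappa=\delta$ in (\ref{getGL:wc}).

In (\ref{getGL:wc}), work in $V$ and take an elementary embedding $j:M\to N$ with critical point $\delta$. Here $M$ and $N$ are transitive models of $\mathrm{ZFC}^-$ of size $\delta$, closed under ${<}\delta$-sequences, and $M$ contains $V_\delta$ and a name for $\vec f$. After forcing over $V[G]$ with the $\nu$-closed forcing $\Col(\nu,[\delta,j(\delta)))$, the embedding lifts to $M[G]$. By the $\delta$-chain condition, $M[G]$ contains every $t\subseteq\delta\times\mu$ of size at most $\mu$ from $V[G]$.

In (\ref{getGL:sc}), take $j:V\to M$ witnessing a sufficient degree of supercompactness of $\delta$. The forcing $\Col(\nu,{<}j(\delta))$ factors as $\Col(\nu,{<}\delta)*\dot{\mathbb Q}*\dot{\mathbb R}$ with $\mathbb R$ $\nu$-closed. Force over $V[G][H]$ with $\mathbb R$, and then with $j(\mathbb Q)$ through a common extension of $j''H$. This two-step forcing is $\nu$-closed and lifts $j$ to $V[G][H]$ (as in the proof of \cite[Theorem 6.2]{LH2}).

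In both cases $\gamma=\sup j''\kappa<j(\kappa)$. Let $\dot f$ name the function $f(\xi)=j(\vec f)_\gamma(j(\xi))$. Suppose that $t\subseteq f$ and $|t|\leq\mu$. Then $j(t)=j''t\subseteq j(\vec f)_\gamma$, so $\gamma\in j(\{x:t\subseteq f_x\})$. Hence $\{x:t\subseteq f_x\}$ is unbounded in $\kappa$.
\end{proof}

By Corollary~\ref{fromGL}(\ref{fromGL:ctble}) we conclude:

\begin{cor}\label{wc}
If $\delta$ is weakly compact, then $\Col(\omega_1,{<}\delta)$ forces $\VCcof(\omega,\omega,\omega_2)=\infty$. If $\delta$ is supercompact, it also forces $\VCcof(\omega,\theta,\theta^+)=\infty$ for every singular $\theta$ of countable cofinality.
\end{cor}

\begin{thm}\label{global}
If there is a proper class of supercompact cardinals, then in a class forcing extension $\VCcof(\lambda,\theta,\kappa)=\infty$ for every critical triple.
\end{thm}

\begin{proof}
Let $\langle\mathbb P_i:i\in\mathbf{Ord}\rangle$ be the full support iteration which forces with $\Col(\nu_i,{<}\delta_i)$ at stage $i$. Here $\delta_i$ is the least supercompact cardinal greater than $|\mathbb P_i|$ and $\sup_{k<i}\delta_k$. We take $\nu_0=\omega_1$ and $\nu_{i+1}=\delta_i$, and for limit $i$ we take $\nu_i$ to be the successor of $\sup_{k<i}\delta_k$ in $V^{\mathbb P_i}$.

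The part of the iteration after stage $k$ is $\delta_k$-directed closed. It follows in the usual way that the final model satisfies ZFC, that each $\nu_k$ remains regular, and that $2^{\nu_k}=\nu_k^+=\delta_k$ there. So $\omega_2=\delta_0$, and every singular cardinal is a strong limit of the form $\sup_{k<i}\delta_k$ with $i$ a limit ordinal.

By the L\'evy--Solovay theorem, $\delta_k$ is supercompact in $V^{\mathbb P_k}$. Hence Lemma~\ref{getGL}(\ref{getGL:sc}) shows that for $l>k$, the model $V^{\mathbb P_l}$ satisfies $\GL(\mu,\kappa)$ for all infinite $\mu<\nu_k$ and all regular $\kappa\geq\delta_k$.

Fix a singular cardinal $\theta=\sup_{k<i}\delta_k$ of the final model. Take $l>i$ so large that $V^{\mathbb P_l}$ contains all families of subsets of $\theta^+$ from the final model. In $V^{\mathbb P_l}$ we have $\GL(\omega,\omega_2)$, and $\GL(\mu,\theta^+)$ for all infinite $\mu<\theta$. By Corollary~\ref{fromGL},
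\[
\VCcof(\omega,\omega,\omega_2)=\VCcof(\omega,\theta,\theta^+)=\infty
\]
holds in $V^{\mathbb P_l}$, and so in the final model. The other critical triples follow by monotonicity.
\end{proof}

In this model, if $\theta$ is singular, then a join-semilattice of finite breadth whose principal ideals have size less than $\theta$ has at most $\theta$ elements. Compare this with Fact~\ref{squares}.

\section{Mahlo cardinals and finite closures on $\omega_2$}\label{sec:mahlo}

The goal of this section is Theorem~\ref{C}. We begin in ZFC, with a version for two families of the lower bound of \cite{BBKS}.

\begin{lem}\label{step}
Let $\Ff,\Ff'\subseteq[X]^{<\omega}$ be cofinal.
\begin{enumerate}
\item\label{step:down} If $Z\subseteq X$ is infinite and $|Z|<|X|$, then there is $x\in X$ with the following property. For $\Gg\in\{\Ff,\Ff'\}$, if $\Gg[x]$ shatters $s\subseteq Z$, then $x\notin s$ and $\Gg$ shatters $s\cup\{x\}$.
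\item\label{step:common} If $|X|=\aleph_k$, then some set of size $k+1$ is shattered by both $\Ff$ and $\Ff'$.
\item\label{step:cl} If $Z\subseteq Z'\subseteq X$, $|Z|=\aleph_k$, $y$ is finite and $\VC(\Ff[y]\res Z')\leq k+1$, then $Z'\subseteq\cl(Z\cup y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{step:down}) For each $\Gg$ and each finite $s\subseteq Z$ shattered by $\Gg$, fix a finite subfamily of $\Gg$ which shatters $s$. Take $x$ outside all the sets in these subfamilies, and use Remark~\ref{shatter}.

(\ref{step:common}) For $k=0$, take a point outside $F\cup F'$ for some $F\in\Ff$ and $F'\in\Ff'$. For $k>0$, take $Z$ of size $\aleph_{k-1}$ and $x$ as in (\ref{step:down}), and apply the induction hypothesis to $\Ff[x]\res Z$ and $\Ff'[x]\res Z$.

(\ref{step:cl}) Suppose $b\in Z'\setminus\cl(Z\cup y)$, and write $\Gg=\Ff[y]$. Both $\Gg[b]\res Z$ and $(\Gg\setminus\Gg[b])\res Z$ are cofinal on $Z$. By (\ref{step:common}) and Remark~\ref{shatter}, $\Gg$ shatters a subset of $Z'$ of size $k+2$.
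\end{proof}

Until the end of the proof of Theorem~\ref{mahlo}, $\kappa$ is Mahlo, $G\subseteq\Col(\omega_1,{<}\kappa)$ is generic, and we work in $V[G]$. Let $\Ff\subseteq[\omega_2]^{<\omega}$ be a cofinal VC-class. Take a nice name $\dot\Ff\subseteq V_\kappa$ for it, and a $V$-inaccessible $\delta<\kappa$ with $(V_\delta,\in,\dot\Ff\cap V_\delta)\prec(V_\kappa,\in,\dot\Ff)$. Put $W=V[G\res\delta]$ and $M=H(\omega_2)^W$. Then $\delta=\omega_2^W$, $\Ff\cap M\in W$, and
\[
(M,\in,\Ff\cap M)\prec(H(\omega_2),\in,\Ff).
\]
Moreover, $V[G]$ is an extension of $W$ by an $\omega_1$-closed forcing $\mathbb R$, so $M$ is closed under countable sequences. By elementarity, $\Ff\cap M$ is a cofinal family on $\delta$, and its closure operator is the restriction of that of $\Ff$. Unless we say otherwise, domination is computed in $V[G]$.

\begin{prop}\label{obstruction}
There are no sets $Y,A,B\subseteq\delta$ in $W$ satisfying all of the following.
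\begin{enumerate}
\item\label{ob:Y} $Y$ is unbounded in $\delta$, and $A\subseteq\cl(Z)$ for every unbounded $Z\subseteq Y$ in $W$.
\item\label{ob:A} $A$ is countably infinite and dominates every countable subset of $B$.
\item\label{ob:B} $B$ is bounded in $\delta$ and dominates $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose there are. Fix a finite $x\subseteq\omega_2$ with $Y\subseteq\cl(B\cup x)$, and define $c:[B]^{<\omega}\to[\delta]^{<\omega}$ by $c(a)=\cl(a\cup x)\cap\delta$. Then:
\begin{itemize}
\item $c$ is monotone, and its values cover $Y$;
\item for every countable $J\subseteq[B]^{<\omega}$ there is a finite $x'\subseteq\delta$ such that $c(a)\subseteq\cl(a\cup x')$ for all $a\in J$.
\end{itemize}
The second statement holds by elementarity, as $c\res J\in M$. Fix an $\mathbb R$-name $\dot c\in W$ for $c$. Restricting $\mathbb R$ to the extensions of one condition, we may assume that both statements are forced.

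Now work in $W$, with the family $\Ff\cap M$ on $\delta$. By elementarity, (\ref{ob:A}) holds for this family. Enumerate $A=\{\alpha_i:i<\omega\}$ and let $\ell=\VC(\Ff)+1$. The product $\mathbb R^\ell$ is $\omega_1$-closed. Let $\dot c_1,\dots,\dot c_\ell$ be the copies of $\dot c$ on its coordinates, and let
\[
\dot f(a)=h_A\big(\dot c_1(a)\cup\dots\cup\dot c_\ell(a)\big).
\]
Given a condition and a countable $J$, we can extend each coordinate to decide a set $x'$ as above, and take the union of these $\ell$ sets. This verifies the assumption of Lemma~\ref{two}. So some condition $(q_1,\dots,q_\ell)$ forces $\dot f\leq g$, where $g\in W$.

Let $T_j(a)$ be the set of $b\in Y$ such that some extension of $q_j$ forces $b\in\dot c(a)$. For fixed $j$, these sets increase with $a$ and cover $Y$, and there are at most $\aleph_1$ of them. So there is one $a$ for which all of $T_1(a),\dots,T_\ell(a)$ are unbounded in $\delta$. Whenever $t_j\in T_j(a)$ for all $j$, we have $h_A(\{t_1,\dots,t_\ell\})\leq g(a)$. Thus $\{t_1,\dots,t_\ell\}$ is contained in a member of
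\[
\Gg=\big\{F\cap Y:F\in\Ff\cap M,\ \{\alpha_0,\dots,\alpha_{g(a)}\}\not\subseteq F\big\}.
\]
Every $Z\in\overline\Gg$ satisfies $A\not\subseteq\cl(Z)$, so $\Gg$ is thin by (\ref{ob:Y}). This contradicts Corollary~\ref{product}.
\end{proof}

\begin{thm}\label{mahlo}
In $V[G]$, no cofinal VC-class $\Ff\subseteq[\omega_2]^{<\omega}$ is closed under intersections, and $\VCcof(\omega,\omega,\omega_n)>n+1$ for all $n\geq2$.
\end{thm}

\begin{proof}
Suppose first that $\Ff$ is closed under intersections. For $Z\subseteq Z'\subseteq\omega_2$ and finite $y$ we have
\begin{equation}\label{eq:meet}
b\in Z'\setminus\cl(Z\cup y)\ \Longrightarrow\ \VC(\Ff[y\cup\{b\}]\res Z)<\VC(\Ff[y]\res Z').
\end{equation}
Indeed, suppose $\Ff[y\cup\{b\}]$ shatters $s\subseteq Z$. Intersect the witnesses with a member of $\Ff[s\cup y]$ which omits $b$, and apply Remark~\ref{shatter} to $\Ff[y]$.

Choose an unbounded $Y\subseteq\delta$ in $W$ and a finite $y_0\subseteq\delta$ minimizing $\VC(\Ff[y_0]\res Y)$. By \eqref{eq:meet}, $Y\subseteq\cl(Z\cup y_0)$ for every unbounded $Z\subseteq Y$ in $W$. Replacing $\Ff$ by $\Ff[y_0]$ preserves all our assumptions, so we may take $y_0=\emptyset$.

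For $Z\subseteq\omega_2$, let $r(Z)$ be the minimum of $\VC(\Ff[y]\res Z)$ over finite $y\subseteq\omega_2$. The function $r$ is monotone and bounded. By \eqref{eq:meet}, if $Z\subseteq Z'$ and $r(Z)=r(Z')$, then $Z$ dominates $Z'$. Choose a countably infinite $A\subseteq Y$ with $r(A)$ maximal. Then $A\in M$, and $A$ dominates every countable subset of $Y$.

Let $\mathcal J$ consist of the bounded subsets of $\omega_2$ all of whose countable subsets are dominated by $A$. It is closed under finite unions, and $Y\in\mathcal J$. Both $\mathcal J$ and $r\res\mathcal J$ are definable from $A$ in $(H(\omega_2),\in,\Ff)$. So the maximum of $r$ on $\mathcal J$ is attained at some $B\in M$, and $B$ is bounded in $\delta$. As $r(B\cup Y)=r(B)$, the set $B$ dominates $Y$. This contradicts Proposition~\ref{obstruction}.

Next, suppose that $\VCcof(\omega,\omega,\omega_n)\leq n+1$ for some $n\geq2$. Applying Lemma~\ref{step}(\ref{step:down}) $n-2$ times gives a cofinal $\Ff\subseteq[\omega_2]^{<\omega}$ with $\VC(\Ff)\leq3$. Choose $\delta$, $W$ and $M$ for this family. If $Z'\subseteq\omega_2$ has size $\aleph_k$ with $k<2$, then $2-k$ further applications give a finite $y$ with $\VC(\Ff[y]\res Z')\leq k+1$. So by Lemma~\ref{step}(\ref{step:cl}), $\omega$ dominates every countable set and $\omega_1$ dominates $\delta$. Applying Lemma~\ref{step}(\ref{step:cl}) in $W$ to $\Ff\cap M$, with $k=2$, gives $\cl(Z)=\delta$ for every unbounded $Z\subseteq\delta$ in $W$. Thus $Y=\delta$, $A=\omega$ and $B=\omega_1$ contradict Proposition~\ref{obstruction}.
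\end{proof}

In particular, $V[G]$ has no lower finite lattice of finite breadth and size $\aleph_2$. The closed sets of an $m$-ordering system form a VC-class \cite[Proposition 2.17]{BKP} which is closed under intersections. So in $V[G]$ no $m$-ordering system on $\omega_2$ has finite closures, for any $m$.

\begin{cor}\label{equi}
The statements in Theorem~\ref{C} are equiconsistent.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{mahlo}. Conversely, suppose that no cardinal is Mahlo in $L$. By Jensen's theorem (see \cite{Devlin}), $\square_{\omega_k}$ holds for $0<k<\omega$. By Fact~\ref{squares}, for every $n$ there is a lower finite lattice of breadth $n+1$ and size $\aleph_n$. Its principal ideals form a cofinal family of finite sets, closed under intersections, of VC-dimension at most $n+1$. So statements (2) and (3) both fail.
\end{proof}

\section{Conclusions and questions}

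We can now complete \cite[Theorem 6.1]{BKP}.

\begin{thm}\label{thm:main}
Let $\lambda\leq\theta\leq\kappa$ be infinite cardinals. If $\kappa\geq\theta^{+\omega}$ or $\lambda>\cof(\theta)$, then $\VCcof(\lambda,\theta,\kappa)=\infty$. For the other triples, write $\kappa=\theta^{+n}$.
\begin{enumerate}
\item If $n=0$, or $\theta$ is regular and uncountable, or $\theta=\omega$ and $n=1$, then $\VCcof(\lambda,\theta,\kappa)=n+1$.
\item If $V=L$, the value is $n+1$ in all remaining cases.
\item Relative to a proper class of supercompact cardinals, it is consistent that the value is $\infty$ in all remaining cases. For those with $\theta=\omega$, one weakly compact cardinal suffices.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion and (1) are Fact~\ref{known}, and (3) is Theorem~\ref{global} together with Corollary~\ref{wc}. Item (2) is a translation of Notaro's Fact~\ref{squares}. In the semilattice given there, the ideals of size less than $\theta$ form a family of VC-dimension at most $n+1$. This family is $\cof(\theta)$-cofinal, because an ideal with fewer than $\cof(\theta)$ generators is a union of fewer than $\cof(\theta)$ principal ideals.
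\end{proof}

We have not determined the exact consistency strength of $\VCcof(\omega,\omega,\omega_2)=\infty$. By Theorems~\ref{B} and~\ref{C}, it lies between a Mahlo and a weakly compact cardinal.

\begin{que}
Does $\Col(\omega_1,{<}\kappa)$ force $\VCcof(\omega,\omega,\omega_2)=\infty$ whenever $\kappa$ is Mahlo?
\end{que}

\begin{que}
Is it consistent that $n+1<\VCcof(\lambda,\theta,\theta^{+n})<\infty$ for some critical triple?
\end{que}

\end{document}
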